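# Modal Logics with Composition and Its Adjuncts: The Magic Wand Needs No Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effect of adding adjuncts to the composition operators of separation logic and of ambient logic. Our main result is that propositional separation logic with only two atoms, "the heap is injective" and "the heap has a fixed point", is as expressive as weak second-order logic. It uses neither quantified variables nor program variables. Expressive completeness follows for modal separation logic with a single modality, and for quantifier-free separation logic with list segments as soon as two program variables differ. All these satisfiability problems are equivalent to true arithmetic. In contrast, full static ambient logic is $\mathrm{AExp}_{\mathrm{Pol}}$-complete, even with the somewhere modality. This settles a question that dates from 2003.

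## 1 Introduction

Spatial logics describe a structure through its parts and through its extensions. A composition operator splits the structure in two, and its adjunct describes what holds after a new part is attached. In separation logic [14] these are the separating conjunction $\ast$ and the magic wand $\mathbin{-\!\ast}$. In ambient logic [4, 6] they are the composition $\mid$ and the guarantee $\triangleright$. Adjuncts are what make weakest preconditions and assume-guarantee specifications expressible.

Bednarczyk, Demri, Fervari and Mansutti [2] compared the two compositions by adding each to basic modal logic on finite forests. They proved that $\mathsf{ML}(\mid)$ has the power of graded modal logic and is $\mathrm{AExp}_{\mathrm{Pol}}$-complete, while $\mathsf{ML}(\ast)$ is strictly weaker and Tower-complete. Neither logic has an adjunct.

**Our motivations.** We want to complete this comparison, which raises one question on each side.

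On the ambient side, Calcagno, Cardelli and Gordon [4] proved that static ambient logic with its adjuncts, $\mathsf{SAL}$, is decidable. It is shown $\mathrm{AExp}_{\mathrm{Pol}}$-hard in [2], where its exact complexity is left open.

On the separation side, the question is how much the wand needs in order to be powerful. Without it, first-order separation logic with one record field is weaker than monadic second-order logic [1]. With it, the logic equals weak second-order logic $\mathsf{WSO}$ [3], and two quantified variables suffice [8]. Both results hold even without $\ast$. With at most one quantified variable, satisfiability is PSpace-complete [5, 10].

Two quantifier-free extensions are known to be undecidable: one with list segments [11], and modal separation logic with both $\Diamond$ and the inequality modality [9]. To our knowledge, their expressive power was unknown, as was decidability with $\Diamond$ as the only modality.

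**Our contributions.** We show that the wand needs no variables at all. The propositional logic $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$ is as expressive as $\mathsf{WSO}$ on all heaps (Theorem 8). Hence adding the wand to the heap counterpart of $\mathsf{ML}(\ast)$ yields all of $\mathsf{WSO}$. So does adding it to the logic $\mathsf{MSL}(\ast,\Diamond)$, which is NP-complete [9] (Theorem 13). For list segments, we strengthen undecidability to expressive completeness with two distinct program variables (Theorem 14). Undecidability holds even with $\Diamond$ and the wand alone (Theorem 15). On the ambient side, we prove that $\mathsf{SAL}$ is $\mathrm{AExp}_{\mathrm{Pol}}$-complete (Theorem 11).

We borrow several ideas. Storing an assignment in large gadgets, and pairing gadgets by their sizes, comes from [3, 8]. Simulating quantifiers by the wand in a quantifier-free logic comes from [11], and auxiliary children serve as marks in [2].

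The new difficulty is that no variable can remember which part of the heap was added, while the input may already contain any fixed gadget. We use the fact that $\ast$ can isolate the cycles of any heap. The longest cycle then serves as a ruler that separates gadgets from input.

All proofs are in the appendix.

## 2 Preliminaries

**Heaps.** *Locations* are natural numbers. A *heap* is a finite partial function $h$ on locations, identified with its set of edges $x\to h(x)$. A location is *active* if it is in $\mathrm{dom}(h)\cup\mathrm{ran}(h)$, and is a *root* if it is in $\mathrm{ran}(h)\setminus\mathrm{dom}(h)$. A *loop* is an edge $x\to x$. Heaps $h,k$ are *disjoint* if their domains are, and then $h+k$ is their union.

A *tree* is a non-empty connected acyclic heap. It has one root, and its *interior* is its domain. A *copy* of $T$ in $h$ is a subheap isomorphic to $T$. A tree $T\subseteq h$ is *pendant* in $h$ if no edge of $h\setminus T$ points into its interior. The interior is then closed under predecessors, so no edge of $T$ lies on a cycle of $h$.

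**The separating connectives.** A *model* is a heap together with a valuation $V$, which assigns a set of locations to each atomic proposition. The valuation never changes, so we omit it from the notation. Besides $\top,\neg,\wedge$, we have:

- $h\models\varphi\ast\psi$ iff $h=h_1+h_2$ for some $h_1\models\varphi$ and $h_2\models\psi$;
- $h\models\varphi\mathbin{-\!\ast}\psi$ iff $h+k\models\psi$ for all $k\models\varphi$ disjoint from $h$.

We write $\varphi\mathbin{-\!\circledast}\psi$ for $\neg(\varphi\mathbin{-\!\ast}\neg\psi)$, which says that *some* such $k$ gives $h+k\models\psi$. We write $\mathtt{has}(\varphi)$ for $\varphi\ast\top$.

**The logic $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$.** The atom $\mathtt{inj}$ holds if $h$ is injective, and $\mathtt{fix}$ holds if $h$ contains a loop. To access the valuation, we also allow $\mathtt{fix}_p$, which holds if $h$ contains a loop at a location of $V(p)$. Properties of the heap alone will need only $\mathtt{inj}$ and $\mathtt{fix}$.

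The formula $\mathtt{emp}:=\mathtt{inj}\mathbin{-\!\ast}\mathtt{inj}$ defines the empty heap, because one new edge can make any other heap non-injective. Let $\mathtt{size}_1:=\neg\mathtt{emp}\wedge\neg(\neg\mathtt{emp}\ast\neg\mathtt{emp})$, and let $\mathtt{size}_n$ be its $n$-fold separating conjunction. We put

$$\mathtt{loop}:=\mathtt{size}_1\wedge\mathtt{fix},\qquad \mathtt{edge}:=\mathtt{size}_1\wedge\neg\mathtt{fix},$$

$$\mathtt{conv}_n:=\mathtt{size}_n\wedge\neg\mathtt{has}(\mathtt{size}_2\wedge\mathtt{inj}),\qquad \mathtt{hub}_j:=\mathtt{conv}_{j+1}\wedge\mathtt{fix}.$$

So $\mathtt{conv}_n$ describes $n$ edges with a common target, and $\mathtt{hub}_j$ describes a loop with $j$ other edges pointing to it.

**The logic $\mathsf{WSO}$.** Weak second-order logic quantifies over locations and over finite relations of any arity. Its atoms are $x=y$, $p(x)$, $R(\bar x)$ and $x\hookrightarrow y$, the last meaning $h(x)=y$. Every logic on heaps in this paper translates into $\mathsf{WSO}$ by writing out its semantics.

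## 3 Counting on Heaps of Bounded In-Degree

We first treat heaps of bounded in-degree, where a location of large in-degree is recognisably new. In Section 4 the result is applied to subheaps of arbitrary heaps.

### 3.1 Defining finite trees

In a heap without loops, we can point at a root by adding a loop to it. On such heaps, the formulae

$$\mathtt{root}_j:=\mathtt{loop}\mathbin{-\!\circledast}\mathtt{has}(\mathtt{hub}_j),\qquad \mathtt{two}:=(\mathtt{loop}\ast\mathtt{loop})\mathbin{-\!\circledast}\mathtt{has}(\mathtt{hub}_1\ast\mathtt{hub}_1)$$

say that some root has in-degree at least $j\ge1$, and that there are at least two roots. Therefore

$$\mathtt{acyclic}:=\neg\mathtt{fix}\wedge\neg\mathtt{has}(\neg\mathtt{emp}\wedge\neg\mathtt{root}_1)$$

defines the acyclic heaps.

**Lemma 1.** *For every tree $T$ and finite set $\mathcal T$ of trees, one can compute formulae $\mathtt{tree}(T)$, $\mathtt{hang}(T)$ and $\mathtt{forest}(\mathcal T)$ that define, respectively:*

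1. *the copies of $T$;*
2. *the copies of $T$ with a loop added on the root;*
3. *the heaps whose connected components are all copies of members of $\mathcal T$.*

### 3.2 Simulating monadic quantifiers

Let $\mathsf{MSO}^=$ be monadic second-order logic over the active locations, with the additional atom $|X|=|Y|$. A class of models is *simple* if, for some $d\geq1$, it consists of the models of in-degree at most $d$ that satisfy a given $\mathsf{MSO}^=$ sentence.

Fix $d$ and a sentence. We read the sentence over all locations by relativising its quantifiers to the active ones, and we write $\forall$ as $\neg\exists\neg$. We may assume that its variables are numbered $1,\dots,K$, that each is quantified once, and that no atom repeats a variable. Put $\Delta=d+K+3$.

The *tag* $G_t$ of variable $t$ is a path $c_0\to\dots\to c_t\to r$, with leaves attached to $c_0$ and $c_t$ so that both have in-degree $\Delta$. Its *body* $B_t$ is obtained by removing the edge $c_t\to r$.

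A heap $g$ *encodes* $h$ and an assignment $\alpha$ if it is the disjoint union of $h$ and of tags that are pendant in $g$. There must be one copy of $G_t$ rooted at each element of $\alpha(t)$, and no other tags. First-order values are treated as singletons.

Let $\mathtt{new}_t$ be $\mathtt{tree}(G_t)$ if $t$ is a first-order variable, and $\mathtt{forest}(\{G_t\})$ otherwise. Let $\mathcal E$ be the set of trees obtained by attaching one more leaf to an interior location of a tag. Define

$$\mathtt{ok}:=\bigwedge_{T\in\mathcal E}\neg\mathtt{has}(\mathtt{tree}(T))\ \wedge\ \bigwedge_t\neg\mathtt{has}\big((\mathtt{tree}(G_t)\ast\mathtt{edge})\wedge\neg\mathtt{root}_1\big).$$

Let $J_{st}$ consist of $G_s$ and $G_t$ with a common root. Let $P_{st}$ be the tree made of $G_s$, $G_t$ and an edge from the first root to the second. The translation $\tau$ commutes with Boolean connectives, and:

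$$
\begin{aligned}
\tau(\exists t\,\psi)&:=\mathtt{new}_t\mathbin{-\!\circledast}(\mathtt{ok}\wedge\tau(\psi)),\\
\tau(s=t)=\tau(s\in t)&:=\mathtt{has}(\mathtt{tree}(J_{st})),\\
\tau(s\hookrightarrow t)&:=\mathtt{has}(\mathtt{tree}(P_{st})\vee\mathtt{hang}(J_{st})),\\
\tau(p(s))&:=\mathtt{has}\big(\mathtt{tree}(G_s)\wedge((\mathtt{loop}\wedge\mathtt{fix}_p)\mathbin{-\!\circledast}\mathtt{has}(\mathtt{hub}_1))\big),\\
\tau(|s|=|t|)&:=\neg\mathtt{has}(\mathtt{tree}(B_s)\vee\mathtt{tree}(B_t))\ \ast\\
&\qquad\big(\mathtt{forest}(\{B_s,B_t\})\wedge(\neg\mathtt{has}(\mathtt{conv}_3)\mathbin{-\!\circledast}\mathtt{forest}(\{J_{st}\}))\big).
\end{aligned}
$$

The last formula cuts off all bodies of the two types and joins them in pairs.

**Proposition 2.** *Every simple class is effectively definable in $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$.*

## 4 $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$ Is as Expressive as $\mathsf{WSO}$

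An arbitrary heap may contain copies of any fixed tag. We therefore use gadgets of unbounded length, and recognise them by comparison with the cycles of the heap.

### 4.1 Ruled heaps and markers

A *fork* is a tree made of two edges with a common target, followed by a possibly empty path. The *length* of a fork or cycle is its number of edges. A heap is *ruled* if it has a cycle of length at least $2$ that is longer than every fork it contains.

**Lemma 3.**

1. *In a ruled heap, every longest cycle is a connected component.*
2. *Some formula $\mathtt{ruled}$ defines the ruled heaps.*
3. *If $h$ is not ruled, then $h+Z$ is ruled for some cycle $Z$. Every such $Z$ is the only longest cycle of $h+Z$.*

Fix a number $K$ of types. A *marker* of *type* $t\in[1,K]$ and *length* $n>K$ is a tree built on a path

$$s_0\to s_1\to\dots\to s_n\to e\to r.$$

The location $s_0$ has two predecessors, each of which has two leaves as predecessors. Leaves are attached to $s_1,\dots,s_n$ so that $s_n$ has in-degree $4$, $s_t$ has in-degree $3$, and the others have in-degree $2$. There are no further edges. This shape prevents overlaps.

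**Lemma 4.** *Let $m,m'$ be markers contained in a heap in which $m$ is pendant. If an edge of $m'$ points into the interior of $m$, then $m'=m$.*

A *configuration* in a heap is a tuple of at most four markers, not necessarily disjoint, possibly with one extra edge that is incident to each of them. A subheap is determined by its domain, so $\mathsf{MSO}^=$ can quantify over markers, forks, cycles and configurations. It can also refer to their types and roots, and compare their lengths.

**Lemma 5.** *Let $\theta$ be a Boolean combination of conditions on the types, lengths, incidences and atomic propositions of a configuration. There is a formula $\mathtt{see}(\theta)$ that holds in a heap $u$ iff $u$ contains a configuration $F$ such that:*

- *$F$ satisfies $\theta$, and*
- *every marker of $F$ is at least as long as every cycle of $u$ that shares no edge with $F$.*

### 4.2 Reading and writing assignments

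Fix a $\mathsf{WSO}$ sentence $\varphi$. We may assume that each variable is quantified once, and that second-order variables range over finite partial injections (Appendix B.6). Each variable $v$ receives three marker types $(v,0),(v,1),(v,2)$.

The *colour* of a location is the set of propositions of $\varphi$ that hold there. Fix a colour $\gamma$ that has infinitely many locations.

A *$v$-block* is a disjoint union of markers, each pendant in the union and with interior of colour $\gamma$, that satisfies the following conditions.

- Exactly one marker, the *sentinel*, has type $(v,0)$. No marker is shorter than the sentinel.
- If $v$ is first-order, there is no other marker. The *value* of the block is the root of the sentinel.
- If $v$ is second-order, the other markers have types $(v,1)$ and $(v,2)$, and the same lengths occur for both types. Distinct markers of one type have distinct lengths and distinct roots. The *value* maps the root of each $(v,1)$-marker to the root of the $(v,2)$-marker of the same length.

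Blocks have in-degree at most $4$ and form a simple class. Proposition 2 gives a formula $\mathtt{block}_v$ for it.

Let $h$ be ruled, with longest cycle of length $M$. In this section, $g$ *encodes* $(h,\alpha)$ if:

- $g$ is the disjoint union of $h$ and of one $v$-block with value $\alpha(v)$ for each $v\in\mathrm{dom}(\alpha)$;
- all markers of these blocks are pendant in $g$ and have length at least $M$.

We call these markers *actual*. The heap $g$ may contain other markers, but $\mathtt{see}$ ignores them.

**Lemma 6.** *If $g$ encodes $(h,\alpha)$, then $g\models\mathtt{see}(\theta)$ iff $\theta$ holds of a configuration whose markers are all actual.*

Adding a block can go wrong in three ways. Its markers may be too short, in which case they look like input. They may overlap the existing heap. They may also close a long cycle and so hide other markers. One test excludes all three:

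$$
\begin{aligned}
\mathtt{ok}_v:={}&\mathtt{see}(\text{a marker of type }(v,0))\ \wedge\\
&\neg\mathtt{see}(\text{a marker, and an edge outside it that points into its interior}).
\end{aligned}
$$

**Lemma 7.** *Let $g$ encode $(h,\alpha)$, let $v\notin\mathrm{dom}(\alpha)$, and let $k$ be a $v$-block disjoint from $g$. Then $g+k\models\mathtt{ok}_v$ iff the actual markers of $g$ and the markers of $k$ are all pendant in $g+k$ and have length at least $M$.*

In that case, $g+k$ encodes $h$ with $\alpha$ extended by the value of $k$.

### 4.3 The translation

The map $\tau_\gamma$ commutes with Boolean connectives, and

$$\tau_\gamma(\exists v\,\psi):=\mathtt{block}_v\mathbin{-\!\circledast}(\mathtt{ok}_v\wedge\tau_\gamma(\psi)).$$

An atom is translated to $\mathtt{see}(\theta)$, with $\theta$ as below. Here $m_x$ and $m_y$ denote markers of types $(x,0)$ and $(y,0)$.

| Atom | Configuration $\theta$ |
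|---|---|
| $p(x)$ | $m_x$, with root in $V(p)$ |
| $x=y$ | $m_x$ and $m_y$, with the same root |
| $x\hookrightarrow y$ | $m_x$, $m_y$, and an edge from the root of $m_x$ to the root of $m_y$ |
| $v(x,y)$ | $m_x$, $m_y$, and equally long markers of types $(v,1)$ and $(v,2)$ that have the roots of $m_x$ and $m_y$, respectively |

The formula $\mathtt{inf}_\gamma:=\top\mathbin{-\!\ast}(\mathtt{loop}_\gamma\mathbin{-\!\circledast}\top)$ says that $\gamma$ has infinitely many locations. Here $\mathtt{loop}_\gamma$ describes a loop of colour $\gamma$, using the atoms $\mathtt{fix}_p$. Put $\widehat\varphi:=\bigvee_\gamma(\mathtt{inf}_\gamma\wedge\tau_\gamma(\varphi))$.

It remains to supply a ruler when the input has none. Let $\mathtt{cycle}$ define the simple class of single cycles. Obtain $\varphi^\circ$ from $\varphi$ by replacing $x\hookrightarrow y$ with the $\mathsf{WSO}$ formula "$x\hookrightarrow y$ and $x$ is not on a longest cycle". The final translation is

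$$(\mathtt{ruled}\wedge\widehat\varphi)\ \vee\ \Big(\neg\mathtt{ruled}\wedge\big(\mathtt{cycle}\mathbin{-\!\circledast}(\mathtt{ruled}\wedge\widehat{\varphi^\circ})\big)\Big).\tag{1}$$

**Theorem 8.** *From every $\mathsf{WSO}$ sentence one can compute a formula of $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$ that has the same models and uses no new atomic proposition.*

**Corollary 9.** *Satisfiability for $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$ is many-one equivalent to true arithmetic, the first-order theory of $(\mathbb N,+,\times)$. This holds even without atomic propositions.*

## 5 Static Ambient Logic Is $\mathrm{AExp}_{\mathrm{Pol}}$-complete

The class $\mathrm{AExp}_{\mathrm{Pol}}$ is alternating exponential time with polynomially many alternations.

In this section, a tree is a finite multiset of *ambients* $n[T]$, where $n$ is a name and $T$ is a tree. Composition $T\mid T'$ is multiset union. Besides Boolean connectives, $\mathsf{SAL}$ [4] has the first five constructs below. The last is the somewhere modality of [6].

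- $T\models\mathbf 0$ iff $T$ is empty.
- $T\models n[A]$ iff $T$ is a single ambient $n[T']$ with $T'\models A$.
- $T\models A\mid B$ iff $T=T_1\mid T_2$ for some $T_1\models A$ and $T_2\models B$.
- $T\models A\triangleright B$ iff $T\mid T'\models B$ for all $T'\models A$.
- $T\models A@n$ iff $n[T]\models A$.
- $T\models\mathsf{some}\,A$ iff $T\models A$, or $T'\models\mathsf{some}\,A$ for some element $n[T']$ of $T$.

We abstract trees by counting vectors, as in [7], and truncate the counts, as in [4, 12]. The obstacle is a circularity. Evaluating $\triangleright$ requires knowing which kinds of ambients exist, and finding these requires evaluating formulae. We resolve it by treating the subformulae in order.

List the subformulae of $\varphi$ as $A_1,\dots,A_m=\varphi$, each after its proper subformulae. Let $N$ contain the names of $\varphi$ and one symbol for all other names, and let $\hat n\in N$ represent $n$. A *kind* is a pair in $N\times\mathcal P([1,m])$. The *$i$-kind* of $n[T]$ is $(\hat n,\{j\le i: T\models A_j\})$. Let $R_i$ be the set of $i$-kinds of all ambients, so that $R_0=N\times\{\emptyset\}$.

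A *vector* assigns a natural number to each kind. It *$i$-describes* $T$ if it counts the labels in some labelling of the elements of $T$ by kinds $(n,X)$ such that $(n,X\cap[1,i])$ is always the $i$-kind of the labelled element. We define $v\Vdash A_i$ by recursion on $i$, with the usual Boolean clauses.

| $A_i$ | $v\Vdash A_i$ iff |
|---|---|
| $\mathbf 0$ | $v=0$ |
| $n[A_j]$ | $v$ is the unit vector of some $(n,X)$ with $j\in X$ |
| $A_j\mid A_k$ | $v=v'+v''$ for some $v'\Vdash A_j$ and $v''\Vdash A_k$ |
| $A_j\triangleright A_k$ | $v+w\Vdash A_k$ for all $w\Vdash A_j$ with support in $R_{i-1}$ |
| $A_j@n$ | $w\Vdash A_j$, where $w$ is the unit vector of $(n,\{k<i:v\Vdash A_k\})$ |
| $\mathsf{some}\,A_j$ | $v\Vdash A_j$, or $v(n,X)>0$ for some $(n,X)$ with $i\in X$ |

Write $\mathrm{tp}_i(v)=\{j\le i:v\Vdash A_j\}$. Its definition uses only $R_0,\dots,R_{i-1}$.

**Lemma 10.**

1. *If $v$ $i$-describes $T$, then $T\models A_i$ iff $v\Vdash A_i$.*
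2. *Whether $v\Vdash A_i$ depends only on the entries of $v$ truncated at $2^i$.*
3. *$R_i$ is the least set $R$ that contains $(n,\mathrm{tp}_i(v))$ for all $n\in N$ and all $v$ with support in $R$.*

An alternating machine can therefore guess and verify all the sets $R_i$.

**Theorem 11.** *Satisfiability, validity and model checking for $\mathsf{SAL}$ are $\mathrm{AExp}_{\mathrm{Pol}}$-complete, with or without the somewhere modality.*

## 6 $\mathsf{SL}(\mathtt{inj},\mathtt{fix})$ and Sister Logics

To transfer Theorem 8 to another logic, it suffices to define the atoms there. For $\mathtt{inj}$ and $\mathtt{fix}$, a weak ability to recognise cycles is enough.

**Lemma 12.** *Consider a logic with $\mathtt{emp}$, Boolean connectives, $\ast$ and $\mathbin{-\!\ast}$. Suppose it has a formula $\mathtt{ring}$ such that:*

1. *every heap satisfying $\mathtt{ring}$ is a cycle of length at least $3$;*
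2. *every acyclic injective heap with at most two edges is contained in a heap satisfying $\mathtt{ring}$.*

*Then the logic defines $\mathtt{inj}$ and $\mathtt{fix}$.*

### 6.1 Modal separation logic

Formulae of modal separation logic [9] are evaluated at a current location $\ell$. The atoms are $\mathtt{emp}$ and the propositions $p$, with $p$ true if $\ell\in V(p)$. The formula $\Diamond\varphi$ holds if $h(\ell)$ is defined and satisfies $\varphi$. The formula $\Diamond^{-1}\varphi$ holds if some predecessor of $\ell$ satisfies $\varphi$. The separating connectives keep $\ell$ fixed. On acyclic heaps, with edges directed from children to parents, $\Diamond^{-1}$ and $\ast$ are the operators of $\mathsf{ML}(\ast)$ [2].

**Theorem 13.** *Each of $\mathsf{MSL}(\ast,\mathbin{-\!\ast},\Diamond)$ and $\mathsf{MSL}(\ast,\mathbin{-\!\ast},\Diamond^{-1})$ is effectively as expressive as $\mathsf{WSO}$ with one free variable. Their satisfiability problems are many-one equivalent to true arithmetic.*

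In particular, the inequality modality of [9] can be eliminated.

### 6.2 Quantifier-free separation logic with list segments

The logic $\mathsf{SL}(\ast,\mathbin{-\!\ast},\mathtt{ls})$ has the atoms $\mathtt{emp}$, $x=y$, $x\hookrightarrow y$ and $\mathtt{ls}(x,y)$ over program variables. The last says that the heap is exactly an acyclic path from $x$ to $y$.

**Theorem 14.** *Let $\varphi(x_1,\dots,x_n)$ be a $\mathsf{WSO}$ formula without atomic propositions, with $n\geq2$. One can compute a formula of $\mathsf{SL}(\ast,\mathbin{-\!\ast},\mathtt{ls})$ over the same variables that is equivalent to $\varphi$ whenever $x_1\ne x_2$. Satisfiability with two program variables is many-one equivalent to true arithmetic.*

Two variables are optimal. Since $\mathtt{ls}(x,x)$ is $\mathtt{emp}$, the one-variable fragment is in PSpace by [5].

### 6.3 The wand without separating conjunction

The preceding results use both separating connectives. For undecidability, a direct reduction from Hilbert's tenth problem dispenses with $\ast$.

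**Theorem 15.** *Satisfiability for $\mathsf{MSL}(\mathbin{-\!\ast},\Diamond)$ is undecidable.*

## 7 Conclusion

The two adjuncts have opposite effects. The ambient adjuncts leave the complexity of satisfiability unchanged. The magic wand takes a logic weaker than graded modal logic to full weak second-order logic, and it does so with no variables.

Our construction adds cycles even when the input is a forest. We leave open whether Theorem 13 still holds if every extension must be acyclic.

## References

1. T. Antonopoulos, A. Dawar. Separating graph logic from MSO. FoSSaCS, 2009.
2. B. Bednarczyk, S. Demri, R. Fervari, A. Mansutti. Modal logics with composition on finite forests: expressivity and complexity. LICS, 2020; arXiv:2007.08598. Journal version: On composing finite forests with modal logics, *ACM Trans. Comput. Log.*, 2023.
3. R. Brochenin, S. Demri, É. Lozes. On the almighty wand. *Inf. Comput.* 211, 2012.
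4. C. Calcagno, L. Cardelli, A. D. Gordon. Deciding validity in a spatial logic for trees. TLDI, 2003.
5. C. Calcagno, H. Yang, P. O'Hearn. Computability and complexity results for a spatial assertion language for data structures. FSTTCS, 2001.
6. L. Cardelli, A. D. Gordon. Anytime, anywhere: modal logics for mobile ambients. POPL, 2000.
7. S. Dal Zilio, D. Lugiez, C. Meyssonnier. A logic you can count on. POPL, 2004.
8. S. Demri, M. Deters. Expressive completeness of separation logic with two variables and no separating conjunction. *ACM Trans. Comput. Log.* 17(2), 2016.
9. S. Demri, R. Fervari. The power of modal separation logics. *J. Log. Comput.* 29(8), 2019.
10. S. Demri, D. Galmiche, D. Larchey-Wendling, D. Méry. Separation logic with one quantified variable. *Theory Comput. Syst.* 61, 2017.
11. S. Demri, É. Lozes, A. Mansutti. The effects of adding reachability predicates in propositional separation logic. FoSSaCS, 2018.
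12. É. Lozes. Adjuncts elimination in the static ambient logic. *ENTCS* 96, 2004.
13. Yu. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
14. J. C. Reynolds. Separation logic: a logic for shared mutable data structures. LICS, 2002.

## A Proofs of Section 3

### A.1 Proof of Lemma 1

(1) We use induction on the number $|T|$ of edges. For one edge, take $\mathtt{edge}$.

Suppose the root has $j\ge2$ predecessors. Split $T$ into trees $T_1,\dots,T_j$ that share the root, each with one edge into it. Take

$$(\mathtt{tree}(T_1)\ast\dots\ast\mathtt{tree}(T_j))\wedge\mathtt{root}_j.$$

Copies of $T$ satisfy this formula. Conversely, a model has no loops and has a root $r$ with at least $j$ incoming edges. Each is the last edge of one of the $j$ parts, so all parts are rooted at $r$. Their interiors are disjoint, so the model is a copy of $T$.

Suppose instead that $T$ is a tree $T'$ followed by one edge. Take

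$$\neg\mathtt{fix}\wedge\neg\mathtt{two}\wedge\neg\mathtt{root}_2\wedge\big(\mathtt{loop}\mathbin{-\!\circledast}(\mathtt{hub}_1\ast\mathtt{tree}(T'))\big).$$

Copies of $T$ satisfy it. A model consists of a copy of $T'$ and an edge $f$, which is the only edge of the model that points to a root. So the root of the copy is not a root of the model, and it must be the source of $f$. The model is therefore a copy of $T$.

(2) Take $(\mathtt{loop}\ast\mathtt{tree}(T))\wedge\mathtt{has}(\mathtt{hub}_1)$. The location of the loop is in the range of the tree but not in its domain, so it is the root.

(3) Take the conjunction of $\mathtt{acyclic}$ and

$$\mathtt{loop}\mathbin{-\!\ast}\Big(\mathtt{has}(\mathtt{hub}_1)\Rightarrow\bigvee_{T\in\mathcal T}\big(\mathtt{has}(\mathtt{hang}(T))\wedge\!\!\bigwedge_{|T'|=|T|+1}\!\!\neg\mathtt{has}(\mathtt{hang}(T'))\big)\Big),$$

where $T'$ ranges over trees up to isomorphism. It says that every root is the root of a copy of some $T\in\mathcal T$, and of no larger tree. ∎

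### A.2 Proof of Proposition 2

*Recognising tags.* Let $g$ encode $(h,\alpha)$, where $h$ has in-degree at most $d$. Tags are pendant, so their interiors contain no active location of $h$ and no root of a tag.

Call a location *heavy* if its in-degree is at least $\Delta$. Locations outside the interiors have in-degree at most $d+K<\Delta$. So the heavy locations are the $c_0$ and $c_t$ of the tags, and a directed path joins two of them only inside one tag. Their in-degree is exactly $\Delta$. Hence every copy of $G_t$ or $B_t$ in $g$ is a tag or body of the encoding, of type $t$.

*Atoms.* This gives the correctness of $\tau$ on all atoms except $|s|=|t|$. For that atom, the splitting forces the right-hand part $b$ to be the union of all bodies of types $s$ and $t$. If their numbers agree, we join them in pairs at fresh roots.

Conversely, let $k$ have in-degree at most $2$, and let $b+k$ be a forest of $q$ copies of $J_{st}$. In-degrees in $b$ are $0$, $1$ or $\Delta\ge4$, so $b$ and $b+k$ have the same heavy locations. In $b+k$, the pairs of heavy locations joined by a directed path partition the heavy locations. There are $q$ pairs at distance $s$ and $q$ at distance $t$. Each body of $b$ supplies one such pair, and the bodies cover all heavy locations. So there are $q$ bodies of each type.

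*Quantifiers.* Consider an edge outside a copy of a tag that points into its interior. It starts either outside the copy, which gives a tree of $\mathcal E$, or at the root, which gives a heap without roots. So $\mathtt{ok}$ says exactly that every copy of a tag is pendant.

Thus, if $k\models\mathtt{new}_t$ and $g+k\models\mathtt{ok}$, then $g+k$ encodes $h$ with $\alpha$ extended by the roots of $k$. Conversely, any value that avoids the interiors of $g$ can be encoded by tags with fresh interiors. The result satisfies $\mathtt{ok}$, by the recognition of tags. Because of the relativisation, every witness for an existential quantifier consists of active locations of $h$ and of elements of earlier values, so it does avoid the interiors.

Induction on subformulae $\psi$ now gives $g\models\tau(\psi)$ iff $h,\alpha\models\psi$. The simple class given by $d$ and $\varphi$ is defined by $\neg\mathtt{has}(\mathtt{conv}_{d+1})\wedge\tau(\varphi)$. ∎

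## B Proofs of Section 4

We use the following observation.

(†) *For $F\subseteq u$, there is exactly one splitting $u=F+C+A$ with $C$ a union of cycles and $A$ acyclic. In it, $C$ is the union of the cycles of $u$ that share no edge with $F$.*

Indeed, this choice of $C$ works. In any such splitting, a cycle sharing no edge with $F$ cannot lie in $A$, so it meets $C$. Distinct cycles of a heap are disjoint, so it lies in $C$.

### B.1 Proof of Lemma 3

(1) Let $Z$ be a longest cycle, of length $M\ge2$, and suppose that an outside edge points to $z\in Z$. Add that edge to $Z$, and remove the edge of $Z$ that enters the predecessor of $z$ on $Z$. The result is a fork of length $M$, a contradiction.

(2) Let $\sigma$ define the simple class of heaps $F+C$, where $F$ is a fork and $C$ is a union of cycles no longer than $F$. Take

$$\mathtt{ruled}:=\mathtt{has}(\mathtt{cycle}\wedge\neg\mathtt{fix})\wedge\neg(\sigma\ast\mathtt{acyclic}).$$

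By (†), the second conjunct says that every fork is shorter than some cycle that shares no edge with it. So models of the formula are ruled. Conversely, by (1), no fork of a ruled heap shares an edge with a longest cycle.

(3) A sufficiently long cycle on fresh locations works. For any cycle $Z$ disjoint from $h$, the cycles of $h+Z$ are $Z$ and those of $h$. If $h+Z$ is ruled and some cycle of $h$ is at least as long as $Z$, then $h$ is itself ruled. ∎

### B.2 Proof of Lemma 4

We use primes for the locations and parameters of $m'$. Interior locations of $m$ have the same predecessors in the whole heap as in $m$.

Let $z$ be the target of the given edge. If $z$ is on the path from $s'_0$ to $r'$, then $s'_0$ is interior to $m$ by closure under predecessors. Otherwise $z$ is a predecessor of $s'_0$ of in-degree at least $2$. Then $z\ne e$, so its successor $s'_0$ is again interior to $m$.

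In $m$, only $s_0$ has two predecessors of in-degree at least $2$. So $s'_0=s_0$, and both paths follow the same edges from there. Since $e$ has in-degree $1$, we have $n'\le n$. Since $s'_{n'}$ has in-degree at least $4$, we have $n'=n$. Since $s'_{t'}$ has in-degree at least $3$ and $t'<n$, we have $t'=t$. The prescribed in-degrees now force all remaining edges to coincide. ∎

### B.3 Proof of Lemma 5

Consider the heaps $F+C$, where $F$ is the union of a configuration satisfying $\theta$, and $C$ is a union of cycles no longer than the shortest marker of that configuration. They have in-degree at most $18$ and form a simple class, defined by some $\sigma_\theta$. By (†), we can take $\mathtt{see}(\theta):=\sigma_\theta\ast\mathtt{acyclic}$. ∎

### B.4 Proof of Lemma 6

Actual markers are pendant, so the cycles of $g$ are those of $h$. They have length at most $M$, which gives the right-to-left direction.

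Conversely, let $Z$ be a longest cycle, and let $m'$ be a marker in $g$ that is not actual. By Lemma 4, no edge of $m'$ points into the interior of an actual marker. So the edges of $m'$ that leave its non-leaf locations belong to $h$. They form a fork whose length exceeds that of $m'$, and hence $m'$ is shorter than $Z$. By Lemma 3(1), this fork has no location on $Z$. No leaf of $m'$ is on $Z$ either, since its successor belongs to the fork.

Now let $F$ be a configuration that contains a non-actual marker $m'$. No marker of $F$, actual or not, has an edge on $Z$. The extra edge is incident to $m'$, so it is not on $Z$. Thus $Z$ shares no edge with $F$ and is longer than $m'$. So $F$ does not witness $\mathtt{see}(\theta)$. ∎

### B.5 Proof of Lemma 7

The right-to-left direction is Lemma 6, applied to $u=g+k$.

Suppose $u\models\mathtt{ok}_v$. Call a marker in $u$ *visible* if it is at least as long as every cycle of $u$ that shares no edge with it. Adding an extra edge to a configuration can only remove cycles from this comparison. So the second conjunct of $\mathtt{ok}_v$ implies that every visible marker is pendant.

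The first conjunct gives a visible marker $m$ of type $(v,0)$. It is pendant, so it shares no edge with any cycle. It is therefore at least as long as every cycle of $u$, and in particular has length at least $M$.

Suppose that $m$ is neither an actual marker of $g$ nor a marker of $k$. By Lemma 4, no edge of those markers points into the interior of $m$. Then all edges of $m$ except possibly the last belong to $h$. They include a fork longer than $M$, which is impossible. In view of its type, $m$ is thus the sentinel of $k$.

Every marker of $k$ is at least as long as $m$. So it has length at least $M$, is visible, and is pendant. It follows that no cycle of $u$ uses an edge of $k$, and hence all cycles of $u$ have length at most $M$. The actual markers of $g$ are therefore visible, and so pendant, in $u$. ∎

### B.6 Proof of Theorem 8

*Partial injections suffice.* Finite sets are the domains of finite partial injections. With finite sets one can express reachability along a finite partial injection. Given finite partial injections $f_1,\dots,f_r$, consider the relation

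$$\exists z\in\mathrm{dom}(f_1)\ \bigwedge_i\big(x_i\notin\mathrm{dom}(f_i)\text{ and }x_i\text{ is reachable from }z\text{ along }f_i\big).$$

It is finite, since each $z$ yields at most one tuple.

Every finite $r$-ary relation $R$ arises in this way. Name its tuples by distinct locations that do not occur in $R$. If $z_1,\dots,z_q$ name the tuples with $i$-th component $a$, put the path $z_1\to\dots\to z_q\to a$ into $f_i$. So a quantifier over $R$ can be replaced by quantifiers over $f_1,\dots,f_r$.

*Ruled heaps.* Let $\gamma$ have infinitely many locations. Let $\psi$ be a subformula, and let $g$ encode $(h,\alpha)$, where $\alpha$ assigns the variables quantified above $\psi$. We show by induction that $g\models\tau_\gamma(\psi)$ iff $h,\alpha\models\psi$.

Atoms are handled by Lemma 6. For $x\hookrightarrow y$, note that the root of an actual marker is interior to no actual marker, so an edge leaving it belongs to $h$. Boolean cases are immediate. If $g\models\tau_\gamma(\exists v\,\chi)$, then Lemma 7 and the induction hypothesis provide a witness for $v$.

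Conversely, let $a$ be a witness for $v$, and let $I$ be the union of the interiors of the actual markers. The locations of $I$ have colour $\gamma$ and occur neither in $h$ nor in the values of $\alpha$. Exchange them with locations of colour $\gamma$ that occur neither in $g$ nor in $a$. This permutation preserves $h$, $\alpha$ and all colours, so it maps $a$ to a witness that avoids $I$.

Represent this witness by a block with fresh interiors of colour $\gamma$ and with markers of length at least $M$. If $v$ is second-order, give the sentinel a fresh root. Lemma 7 and the induction hypothesis yield $g\models\tau_\gamma(\exists v\,\chi)$.

There are finitely many colours, so one of them has infinitely many locations. Hence $\widehat\varphi$ is equivalent to $\varphi$ on ruled heaps.

*Other heaps.* If $h$ is not ruled, Lemma 3(3) gives a cycle $Z$ such that $h+Z$ is ruled. It also shows, for every such $Z$, that $h+Z\models\varphi^\circ$ iff $h\models\varphi$. So (1) is equivalent to $\varphi$ on all models. ∎

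### B.7 Proof of Corollary 9

Represent a natural number by any finite set of that cardinality. Equality, addition and multiplication of cardinalities are expressible with finite relations. So true arithmetic reduces to satisfiability of $\mathsf{WSO}$ sentences, and Theorem 8 gives the lower bound.

For the upper bound, consider the finitely many propositions of a formula. Up to isomorphism, a model is given by a finite coloured heap, any distinguished locations with their colours, and the number in $\mathbb N\cup\{\omega\}$ of other locations of each colour. This finite description yields a computable copy of the model, and finite relations can be coded by numbers. So satisfiability of the formula is expressed by an arithmetical sentence computable from it. ∎

## C Proofs of Section 5

### C.1 Proof of Lemma 10

(1) We use induction on $i$. A vector that $i$-describes $T$ also $j$-describes it for $j<i$. The Boolean cases and those of $\mathbf 0$, $n[\cdot]$ and $\mathsf{some}$ follow from the definitions. For composition, splittings of the labelled multiset $T$ give exactly the splittings of $v$.

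For $\triangleright$, the vectors $w$ with support in $R_{i-1}$ are exactly those that count the $(i-1)$-kinds of the elements of some tree $T'$. Such a $w$ $(i-1)$-describes $T'$, and $v+w$ $(i-1)$-describes $T\mid T'$.

For $@$, the induction hypothesis shows that the unit vector in the clause $(i-1)$-describes $n[T]$. We then apply the induction hypothesis to $A_j$.

(2) We use induction on $i$. Agreement after truncation is preserved by adding a fixed vector, so only composition needs an argument.

Put $t=2^{i-1}$ and work in one coordinate. Let $a=a'+a''$, and let $b$ agree with $a$ after truncation at $2t$. If $a=b$, use the same splitting. Otherwise $a,b\ge2t$, and by symmetry we may assume $a''\ge t$. Then $b'=\min(a',t)$ and $b''=b-b'$ agree with $a'$ and $a''$ after truncation at $t$.

(3) Every vector with support in $R_i$ counts the $i$-kinds of the elements of some tree. So $R_i$ has the closure property, by (1). By (1) and induction on height, any set with this property contains the $i$-kind of every ambient. ∎

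### C.2 Proof of Theorem 11

By Lemma 10(2), all vectors may be truncated at $2^m$. There are $2^{O(m)}$ kinds, so a vector has $2^{O(m)}$ bits.

Given $R_0,\dots,R_{i-1}$, an alternating machine verifies a claimed truth value of $v\Vdash A_i$ by following the clauses. For $@$, it guesses the set $\{k<i:v\Vdash A_k\}$. It then chooses universally between checking one bit of this guess and continuing with $A_j$. Each step takes exponential time, uses a bounded number of alternations and decreases the index. So $O(m)$ alternations suffice, and the same holds for verifying a claimed value of $\mathrm{tp}_i(v)$.

To decide satisfiability, guess $R_1,\dots,R_m$ as ordered lists. With each entry $(n,X)$ of $R_i$, guess a vector $v$ supported by earlier entries of $R_i$. Then check universally that:

- each entry $(n,X)$ of $R_i$ satisfies $X=\mathrm{tp}_i(v)$ for its guessed vector;
- for each $n\in N$ and each truncated $v$ with support in $R_i$, some $(n,X)\in R_i$ has $X=\mathrm{tp}_i(v)$;
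- some $(n,X)\in R_m$ has $m\in X$.

By Lemma 10(3) and induction on $i$, the first two checks can be passed exactly when all the guessed sets are correct. The third then says that $\varphi$ is satisfiable. So satisfiability is in $\mathrm{AExp}_{\mathrm{Pol}}$. It is $\mathrm{AExp}_{\mathrm{Pol}}$-hard already without $\triangleright$, $@$ and $\mathsf{some}$ [2, Section 6.1].

The class is closed under complement, which gives the result for validity. A formula $\varphi$ is valid iff the empty tree satisfies $\top\triangleright\varphi$. A tree $T$ satisfies $\varphi$ iff the conjunction of $\varphi$ with $T$, read as a formula, is satisfiable. These reductions give the result for model checking. ∎

## D Proofs of Section 6

### D.1 Proof of Lemma 12

On heaps with at most two edges, $\mathtt{ext}:=\top\mathbin{-\!\circledast}\mathtt{ring}$ holds iff the heap is acyclic and injective. So $\mathtt{edge}$ is $\mathtt{size}_1\wedge\mathtt{ext}$, $\mathtt{loop}$ is $\mathtt{size}_1\wedge\neg\mathtt{ext}$, and $\mathtt{fix}$ is $\mathtt{has}(\mathtt{loop})$. Define

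$$
\begin{aligned}
\mathtt{bad}&:=(\mathtt{edge}\ast\mathtt{edge})\wedge\neg\mathtt{ext},\\
\mathtt{vee}&:=\mathtt{bad}\wedge\big(\mathtt{edge}\mathbin{-\!\circledast}\neg\mathtt{has}(\mathtt{size}_2\wedge\neg\mathtt{bad})\big),\\
\mathtt{tail}&:=(\mathtt{loop}\ast\mathtt{edge})\wedge\neg\big(\mathtt{edge}\mathbin{-\!\circledast}\mathtt{has}(\mathtt{bad}\wedge\neg\mathtt{vee})\big).
\end{aligned}
$$

The formula $\mathtt{bad}$ describes two non-loop edges that have a common target or form a cycle. In the first case, a third edge with that target makes all pairs bad. In the second case no third edge does, since it would need two different targets. So $\mathtt{vee}$ describes the first case, and $\mathtt{bad}\wedge\neg\mathtt{vee}$ the second.

In a heap made of a loop and a non-loop edge $a\to b$, the edge $b\to a$ can be added iff the loop is not at $b$. So $\mathtt{tail}$ describes an edge pointing to a loop. Hence $\mathtt{inj}$ is $\neg\mathtt{has}(\mathtt{vee}\vee\mathtt{tail})$. ∎

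### D.2 Proof of Theorem 13

Let $D$ be $\Diamond$ or $\Diamond^{-1}$. Put

$$\lambda:=\mathtt{size}_5\wedge D^6\top\wedge\neg(\neg\mathtt{emp}\ast D^6\top),\qquad\mathtt{ring}:=\lambda\wedge D\lambda.$$

For $\Diamond^{-1}$, the formula $\lambda$ says that the heap is a cycle of length $5$ through $\ell$. For $\Diamond$, it says that the heap has five edges and is exactly the forward orbit of $\ell$, which ends in a cycle. The conjunct $D\lambda$ then puts $\ell$ on that cycle. In both cases $\mathtt{ring}$ defines the cycles of length $5$ through $\ell$. Two edges and $\ell$ involve at most five locations, so Lemma 12 applies.

Next let

$$\mathtt{read}_p:=(D\top\wedge p)\vee\big(\neg D\top\wedge(\mathtt{edge}\mathbin{-\!\circledast}D(p\wedge D\top))\big).$$

For $\Diamond$, on a single loop, it says that $p$ holds at the loop: unless the loop is at $\ell$, the added edge must go from $\ell$ to it. So $\mathtt{fix}_p$ is $\mathtt{has}(\mathtt{loop}\wedge\mathtt{read}_p)$.

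For $\Diamond^{-1}$, on a single non-loop edge, it says that $p$ holds at the target: unless the target is $\ell$, the added edge must go from it to $\ell$. So $\mathtt{fix}_p$ is

$$\mathtt{has}\big(\mathtt{loop}\wedge((\mathtt{edge}\wedge\mathtt{read}_p)\mathbin{-\!\circledast}\neg\mathtt{inj})\big).$$

Let $\mathtt{here}$ be an auxiliary proposition true only at $\ell$. In both logics, $\mathtt{fix}_{\mathtt{here}}$ is $\mathtt{has}(\mathtt{size}_1\wedge DD\top)$. Given $\varphi(x)$, apply Theorem 8 to $\exists x(\mathtt{here}(x)\wedge\varphi(x))$ and substitute these definitions for the atoms. The complexity follows as in Corollary 9. ∎

### D.3 Proof of Theorem 14

If $x_1\ne x_2$, then $(\mathtt{ls}(x_1,x_2)\ast\mathtt{ls}(x_2,x_1))\wedge\neg\mathtt{size}_2$ defines the cycles of length at least $3$ through both locations. So Lemma 12 applies.

View each $x_i$ as a proposition true at one location. Then $\mathtt{fix}_{x_i}$ is $x_i\hookrightarrow x_i$, and Theorem 8 gives the translation. The complexity follows as in Corollary 9, after adding the conjunct $x_1\ne x_2$. ∎

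### D.4 Proof of Theorem 15

*The source problem.* Consider Boolean combinations of constraints $r\ge p\cdot q$ over the positive integers. Here $r,p,q$ are sums over pairwise disjoint non-empty sets of unknowns.

The pair $x\ge x'u$, $x'\ge xu$ says that $u=1$ and $x=x'$. This provides the constant $1$, equality, and copies of unknowns. Two constraints with factor $u$ express $x=x'+x''$. The formula $(x+u\ge x'x'')\wedge\neg(x\ge x'x'')$ expresses $x+1=x'x''$, and a product equal to $1$ is handled by a separate disjunct. Solvability of polynomial equations in positive integers is undecidable [13], so satisfiability of these combinations is too.

*Basic tests.* Take pairwise incompatible propositional formulae $o,a,b,y,n$, and one more for each unknown. A sum of unknowns stands for the disjunction of their formulae. We require $\mathtt{emp}\wedge o$. For each of these formulae $c\neq o$, we require $\top\mathbin{-\!\circledast}\Diamond c$, which says that $c$ holds somewhere.

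Write $\Box$ for $\neg\Diamond\neg$. A prime on a separating connective means that $\Box\bot$ is conjoined to its left argument, which keeps $\ell$ outside the domain. For formulae $c_j$ incompatible with $o$, put

$$[c_0c_1\cdots c_i]:=\top\mathbin{-\!\ast}\Box\big(c_0\Rightarrow\Diamond(c_1\wedge\cdots\wedge\Diamond c_i)\big),$$

with $i$ nested diamonds. If $\ell\notin\mathrm{dom}(h)$, this holds iff, for every location $z$ satisfying $c_0$ and every $j\le i$, the location $h^j(z)$ is defined and satisfies $c_j$. Indeed, such paths survive in every extension. A failure at $z$ is exposed by adding only $\ell\to z$, since $\ell$ satisfies no $c_j$.

Thus $\mathtt{free}(c):=[c\,y]\mathbin{-\!\circledast}'\top$ says that $c$ holds at finitely many locations, none of them in the domain. We require $\mathtt{free}(c)$ for $a$, $b$ and every unknown. The value of an unknown is the number of its locations.

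*Injectivity.* Let $\iota(q,r)$ be the conjunction of $[q\,r]$, $\mathtt{free}(r\vee a\vee b)$ and

$$\Big([a\,q]\wedge[b\,q]\wedge\mathtt{free}(r)\wedge\big(\top\mathbin{-\!\circledast}'([a\,q\,y]\wedge[b\,q\,n])\big)\Big)\ \mathbin{-\!\ast}'\ \Big(\top\mathbin{-\!\circledast}'([a\,q\,r\,y]\wedge[b\,q\,r\,n])\Big).$$

Evaluate it on a heap $g$, identifying propositional formulae with their sets of locations. The premise says that the added heap $k$ maps $a$ and $b$ to disjoint subsets of $q$, and has no edge leaving $r$. The conclusion says that $g(k(a))$ and $g(k(b))$ are disjoint. Given the first two conjuncts, this holds for all $k$ iff $g$ is injective on $q$.

*Products.* On the empty heap, consider

$$\big([r\,p]\wedge\mathtt{free}(p\vee q)\big)\mathbin{-\!\circledast}'\Big(\big([p\,(y\vee n)]\wedge\neg[p\,n]\wedge\mathtt{free}(q)\big)\mathbin{-\!\ast}'\big(\iota(q,r)\mathbin{-\!\circledast}'[q\,r\,p\,y]\big)\Big).$$

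The first extension chooses a map $f:r\to p$. The second chooses, universally, a non-empty subset of $p$, namely the locations sent to $y$. The third injects $q$ into the preimage of this subset under $f$.

So the formula holds iff some $f$ has all fibres of size at least $|q|$, that is, iff $|r|\ge|p|\cdot|q|$. Replacing each constraint by this formula, and adding the requirements above, completes the reduction. ∎
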